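\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Existence and universal bounds for non-perturbative neutron stars in $R$-squared gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study analytically the coupled interior and exterior problem for static stars in the theory $f(R)=R+aR^2$. We prove that a regular, asymptotically flat star of finite radius exists for every $a>0$, every central pressure and every barotropic equation of state that satisfies a standard low-density condition. Phase transitions and self-bound matter are included. At every point of a star the curvature is controlled by the local redshift $z$ through $(1+z)^{-1}\le 1+2aR\le(1+z)^{1/2}$. If the equation of state is causal, the asymptotic mass and the physical radius obey the Buchdahl inequality $M/R_S<4/9$ for all $a$, and the surface redshift is below $1.55$. Without causality the surface redshift is below $4.2$. No expansion in $a$ is made and the exterior metric is not prescribed.}

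\begin{document}
\maketitle \flushbottom

\section{Introduction}

The precise tests of general relativity (GR) concern mostly weak fields, and there is room for corrections at high curvature. The $f(R)$ theories are a simple way of introducing them \cite{SF}. The most studied example is $R$-squared gravity, $f(R)=R+aR^2$, which for $a>0$ contains a scalar field of mass $1/\sqrt{6a}$. Neutron stars probe this field in the strong regime, but their equation of state (EOS) is uncertain. Statements that hold for all values of $a$ and for whole classes of EOS are therefore particularly useful.

Early stellar models treated the $R^2$ term as a perturbation \cite{Cooney,Arapoglu}. Yazadjiev, Doneva, Kokkotas and Staykov \cite{YDKS} solved the full interior and exterior equations together, for four realistic EOS and a polytrope. They found that the effect of the scalar field saturates at large $a$, that the maximum mass grows by up to about $10\%$, and that $|aR|<0.1$ in their models. Later work covered rapid rotation \cite{YDK}, maximally stiff cores \cite{ACOO}, direct integration in the Jordan frame \cite{Revisited} and relations for the scalar charge \cite{KL}.

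A limitation of these studies is that they are numerical and concern selected models. In GR, stars are known to exist at every central pressure \cite{RS,RR}, and we know of no such theorem in $R$-squared gravity. The question is not a formality. In other $f(R)$ models the construction has been reported to fail in strong fields \cite{KM}, or when $\rho<3p$ in much of the star \cite{BL}.

A second limitation concerns the mass-radius relation. In GR, Buchdahl's theorem gives $M/R_S<4/9$ and a surface redshift below $2$ \cite{Buchdahl}. Its extension to massless scalar-tensor theories needs assumptions on an effective density and allows larger values \cite{TKW}. The $f(R)$ version in \cite{GMN} imposes a Schwarzschild exterior. The bound in \cite{CD} removes this restriction, but it depends on the central curvature and reaches the asymptotic mass through a numerically calibrated ansatz. Redshifts above $2$ are claimed there, for models whose exterior curvature oscillates, which in our conventions means $a<0$. For $a>0$ the possibility of exceeding $4/9$ was recently examined numerically for incompressible stars \cite{GS}.

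Our aim is to remove both limitations. We prove that the boundary value problem of \cite{YDKS} has a solution for every coupling and central pressure, and we bound its solutions uniformly in $a$ and in the EOS.

Several of our tools are known. The sign of the total radial pressure is used in the no-hair theorems of \cite{Bek,Sud}. The continuation and finite-radius estimates adapt \cite{BR} and \cite{RR}, and the shooting argument is of the type used in \cite{BLP}. The compactness estimates use the phase-plane method of \cite{Bondi,And,KS}. The new ingredients are a two-sided bound on the scalar gradient and inequalities that carry it to the stellar surface.

Section 2 contains the field equations and the assumptions, Section 3 the theorems and their proofs, and Section 4 a summary.

\section{Basic equations}

We set $G=c=1$ and take $a>0$. The action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R+aR^2)+S_{\rm matter}.
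\end{equation}
Let $\Phi=1+2aR>0$ and $u=\ln\Phi$. The Einstein frame metric and scalar potential are
\begin{equation}
\Phi g=-e^{2\phi}dt^2+\frac{dr^2}{x^2}+r^2d\Omega^2,\qquad x=\sqrt{1-\frac{2m}{r}}>0,\qquad
V=\frac{(1-\Phi^{-1})^2}{4a}=\frac{aR^2}{\Phi^2}.
\end{equation}
The physical lapse is $N=e^{\phi-u/2}$, and the redshift is given by $1+z=1/N$.

An EOS is a positive nondecreasing function $\rho(p)$, $p>0$, such that $p\le K\rho^\gamma$ at small $p$ for some $K$ and some $\gamma>4/3$. Density jumps are allowed, also at the surface. The enthalpy $h=\int_0^p dp/(\rho+p)$ is finite, and on bounded ranges of $h$
\begin{equation}\label{low}
\rho\ge C h^\theta\quad\hbox{for some } C>0,\quad 1<\theta<3 .
\end{equation}
Indeed, $h\le{\rm const}\cdot\rho^{\gamma-1}$ at low pressure, and the exponent $1/(\gamma-1)<3$ may be increased. We regard $\rho$ and $p$ as functions of $h$ that vanish for $h\le0$. The EOS is \emph{causal} if $\rho-p$ is nondecreasing in $p$, that is $dp/d\rho\le1$. This is needed only up to the central pressure, and it implies $p<\rho$.

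We use the derivative $D=rx\,d/dr$ and the dimensionless variables
\begin{gather}
q=1-x,\qquad n=D\phi,\qquad y=Du,\qquad \nu=D\ln N=n-\tfrac12y,\qquad X=\tfrac34y^2,\nonumber\\
\mu=\frac{8\pi r^2\rho}{\Phi^2},\qquad \sigma=\frac{8\pi r^2p}{\Phi^2},\qquad s=\mu+\sigma,\qquad
v=\frac{r^2V}{2},\qquad w=\frac{r^2R}{3\Phi^2}.
\end{gather}
The reduced field equations of \cite{YDKS}, whose scalar field is $\varphi=\sqrt3u/2$, become
\begin{align}
2\,dm/dr&=\mu+X+v,\label{em}\\
2nx+x^2-1&=\Pi,\qquad \Pi\equiv\sigma+X-v,\label{con}\\
Dy&=-(n+x)y+w-\tfrac13\mu+\sigma,\label{ey}\\
Dh&=-\nu.\label{eh}
\end{align}
Here $P=\Pi/r^2$ is $8\pi$ times the total radial pressure in the Einstein frame. From $Dv=2xv+\frac32wy$, $D\sigma=2(x-y)\sigma-s\nu$ and the derivative of \eqref{con} one obtains
\begin{align}
Dq&=\tfrac12s+X-nx,\label{eq}\\
r^2DP&=-sn-2X(n+2x),\label{eP}\\
Dn&=-(n+x)n+\tfrac12(\mu+3\sigma)-v.\label{en}
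\end{align}

A \emph{star} is a solution on $0\le r<\infty$ with the following properties. The center is regular, with $x(0)=1$, $u'(0)=0$ and $p(0)=p_c>0$. The pressure is nonincreasing and first vanishes at a finite radius $r_S$. At infinity $\phi\to0$, $m\to M<\infty$ and $u=O(r^{-2})$. The mass $M$ is then the same in both frames, and the physical radius is $R_S=r_S\Phi_S^{-1/2}$.

The functions $m,\phi,u,u',h$ are locally Lipschitz. At density jumps we use one-sided limits, and inequalities for the derivative of the density are meant in the sense of measures.

We often use the following \emph{comparison principle}. If $Df\ge-cf$ with $c$ locally bounded, then $f\ge0$ is preserved outwards. If also $f=O(r^2)$ and $c>0$ near $r=0$, then $f\ge0$ holds from the center. Both facts follow by multiplying $f$ by $\exp\int c\,dr/(rx)$.

\section{Analytical results}

\begin{theorem}
For every $a>0$, every EOS and every $p_c>0$ there is a star with central pressure $p_c$.
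\end{theorem}

\begin{theorem}
Every star satisfies, at all radii,
\begin{equation}\label{point}
\frac1{1+z}\le1+2aR\le\sqrt{1+z},\qquad aR^2\le16\pi p_c .
\end{equation}
Outside the star $|R(r)|\le|R(r_S)|\,e^{-(r-r_S)/\sqrt{6a}}$.
\end{theorem}

\begin{theorem}
Every star has surface redshift $z_S<4.2$. If the EOS is causal, then
\begin{equation}
\frac{M}{R_S}<\frac49,\qquad z_S<1.55,\qquad -0.15<aR<0.1\quad\hbox{for } r\ge r_S .
\end{equation}
If in addition the surface density $\rho_S$ is positive, then $M<0.14\,\rho_S^{-1/2}$.
\end{theorem}

\subsection{Radial pressure and scalar gradient}

We first replace \eqref{eh} by the truncated equation
\begin{equation}\label{trunc}
Dh=-\nu_+,\qquad \nu_\pm=\max(\pm\nu,0),
\end{equation}
so that $\rho$ and $p$ are nonincreasing by construction. This adds $-s\nu_-$ to the right side of \eqref{eP} and $-s\nu_-/(2x)$ to that of \eqref{en}. Every star solves the truncated system. In Lemmas 1 and 2 a solution means a solution of the truncated system with regular center. We call it \emph{admissible} if it exists for all $r$ and has $P\ge0$.

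\begin{lemma}
(i) If $P<0$ at one radius, then from there on $P<0$ and $u$ keeps a fixed nonzero sign.
(ii) As long as $P\ge0$, we have $n\ge q>0$ for $r>0$, $P$ is nonincreasing, and the solution cannot become singular at a finite radius.
(iii) If the solution exists for all $r$, then $V$ cannot stay above a positive constant at large $r$.
\end{lemma}

\begin{proof}
Equation \eqref{em} gives $m>0$, so $n\ge\Pi/(2x)$ by \eqref{con}. Then \eqref{eP} gives $DP\le-(s+2X)P/(2x)$, and negativity of $P$ is preserved. Moreover $P<0$ requires $V>0$, hence $u\ne0$. This proves (i).

If $P\ge0$, then $n\ge(1-x^2)/(2x)\ge q$, and $P'\le0$ by \eqref{eP}. Equations \eqref{eq} and \eqref{eP} give
\begin{equation}\label{cont}
(\phi-\ln x)'=\frac{s+2X}{2rx^2}\le-\frac{r^3}{2m}P' .
\end{equation}
Since $m$ increases and $0\le P\le P(0)$, the function $\phi-\ln x$ is bounded on bounded intervals away from the center. Both $\phi$ and $-\ln x$ are bounded below, so each is bounded. Equation \eqref{em} and $2m<r$ now bound $\int u'^2dr$, and hence $u$. Finally \eqref{ey} bounds $u'$. This proves (ii).

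Part (iii) follows from $m'\ge r^2V/4$ and $2m<r$.
\end{proof}

\begin{lemma}
Every admissible solution satisfies
\begin{equation}\label{grad}
-\tfrac23q\le y\le\tfrac23n ,
\end{equation}
and $y\le n/3$ if the EOS is causal. In particular $\nu\ge\frac23n>0$, so the truncation is inactive. The bound $y\le\frac23n$ also holds for any solution as long as $P\ge0$ and $\Phi\le1$.
\end{lemma}

\begin{proof}
Let $(r_1,r_2)$ be a maximal interval on which $y>0$. Put $k=n-\kappa y$, with $\kappa=3/2$ in general and $\kappa=3$ for a causal EOS. Then $k(r_1)\ge0$ and
\begin{equation}
Dk+(n+x)k=\mathcal S-\frac{s\nu_-}{2x},\qquad
\mathcal S=\begin{cases}\mu-v-\frac32w,&\kappa=3/2,\\ \frac32(\mu-\sigma)-v-3w,&\kappa=3.\end{cases}
\end{equation}
Since $\nu_-\le k_-$, the comparison principle gives $k\ge0$ once we know that $\mathcal S\ge0$.

Where $\Phi\le1$ we have $w\le0$ and $v=\frac34(1-\Phi)|w|$, so $\mathcal S\ge0$. This already proves the last assertion.

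If $\Phi(r)>1$, then $r_2<\infty$ by Lemma 1(iii), and $0<R(r)\le R(r_2)$. At $r_2$ we have $y=0$, $Dy\le0$ and $P\ge0$. Hence $R\le8\pi(\rho-3p)$ and $aR^2\le16\pi p$ there, and
\begin{equation}
\left(\tfrac12aR^2+\tfrac\kappa3R\right)(r)\le8\pi\left(\tfrac\kappa3\rho+(1-\kappa)p\right)(r_2).
\end{equation}
For $\kappa=3/2$ the right side is at most $4\pi\rho(r)$, so $v+\frac32w\le\mu/2$. For $\kappa=3$ it is at most $8\pi(\rho-p)(r)$ by causality, so $v+3w\le\mu-\sigma$. In both cases $\mathcal S\ge0$.

Now let $(r_1,r_2)$ be a maximal interval on which $y<0$, and put $J=q+\frac32y$. Then $J(r_1)\ge0$, and \eqref{con}, \eqref{ey} and \eqref{eq} give
\begin{equation}\label{eJ}
DJ+(n+x)J=(n-q)+\sigma+v+\tfrac32w .
\end{equation}
If $R(r)<0$, then again $r_2<\infty$. At $r_2$ we have $y=0$ and $Dy\ge0$, so
$R(r)\ge R(r_2)\ge-24\pi p(r_2)\ge-24\pi p(r)$. Thus $w\ge-\sigma$ on the whole interval. By \eqref{con},
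\[
\sigma=2x(n-q)-q^2-X+v\le2(n-q)+v .
\]
The right side of \eqref{eJ} is therefore nonnegative, and $J\ge0$.
\end{proof}

\subsection{The surface and the exterior}

\begin{lemma}
Up to an additive constant in $\phi$, the admissible solutions are exactly the stars. Outside a star either $u\equiv0$ or $uy<0$. At the surface
\begin{equation}\label{ext}
M\le r_Snx,\qquad |u|\le|y|,\qquad e^{-\phi}\le n+\sqrt{1+n^2}.
\end{equation}
\end{lemma}

\begin{proof}
For a star, $rnx=m+r\Pi/2\ge m-rv/2\to M>0$. Hence at large $r$ we have $n>0$, and $P$ is nonincreasing. Since $P\ge-V/2\to0$, it follows that $P\ge0$ at large $r$. By Lemma 1(i), $P\ge0$ everywhere.

Conversely, take an admissible solution and suppose that $h>0$ for all $r$. Lemma 2 gives $|Du|\le\nu=-Dh$, so $u$ is bounded. Since $\rho$ is nonincreasing, \eqref{em} gives $m\ge{\rm const}\cdot r^3\rho$. Integrating $-h'\ge\frac23\phi'\ge2m/(3r^2)$ from $r$ to infinity gives $h\ge2m/(3r)$. With \eqref{low} we conclude that $r^{3-\theta}m^{\theta-1}$ is bounded, which is impossible. So $r_S$ is finite.

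In the exterior, \eqref{eq} and \eqref{en} give
\[
D(rnx)=-r(xv+nX)\le0 .
\]
As $m\le rnx$, the mass $M$ is finite and satisfies the first inequality in \eqref{ext}. Then $x\to1$ and $|y|\le n=O(1/r)$, so $\phi$ and $u$ converge. The limit of $u$ is zero by Lemma 1(iii).

Next, $D(re^\phi y)=re^\phi w$ has the sign of $u$. If $uy\ge0$ at an exterior point, then either $|u|$ grows from there on, which is impossible, or $u=y=0$ there and $u\equiv0$ outside. So assume $uy<0$. Since $n+x\ge1$, equation \eqref{ey} gives $D|y|\le-|y|$. Therefore $|u|=\int_r^\infty|y|\,dr/(rx)\le|y|$. The inequality $X\ge v$ gives
\begin{equation}\label{decay}
\frac{d}{dr}|\Phi-1|\le-\frac{|\Phi-1|}{\sqrt{6a}},
\end{equation}
so $u$ decays exponentially and the solution is a star.

Finally, $(n+x)^2=1+n^2+\Pi$. In the exterior \eqref{en} then gives $D\,{\rm arsinh}\,n\le-n=-D\phi$. Integration to infinity yields the last inequality in \eqref{ext}.
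\end{proof}

\begin{proof}[Proof of Theorem 2]
By Lemmas 2 and 3,
\[
D\ln(N/\Phi)=n-\tfrac32y\ge0,\qquad D\ln(N\Phi^2)=n+\tfrac32y\ge0 .
\]
Both $N/\Phi$ and $N\Phi^2$ tend to $1$ at infinity, which gives the first part of \eqref{point}. The maximum of $|R|$ is attained where $u'=0$, and there $P\ge0$ reads $aR^2\le16\pi p$. The decay estimate is \eqref{decay}.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem 1]
By Lemma 3 it suffices to construct an admissible solution. Let $h_c=h(p_c)$, and suppose first that $\rho(h)$ is Lipschitz for $h\le h_c$. Write \eqref{ey} as
\[
r^2e^\phi xu'=\int_0^re^\phi x^{-1}\left(w-\tfrac13\mu+\sigma\right)dr .
\]
The truncated system is then a system of integral equations that is contractive on a short interval at the center. For each central value $\Phi_c>0$ it has a unique maximal solution, which depends continuously on $\Phi_c$.

Let $I_\pm$ be the set of $\Phi_c$ for which $P<0$ and $\pm u>0$ at some radius. Both sets are open, and they are disjoint by Lemma 1(i). By Lemma 1(ii), any $\Phi_c$ outside $I_+\cup I_-$ gives an admissible solution. As $(0,\infty)$ is connected, it remains to show that both sets are nonempty.

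At the center
\[
\Phi_c^2P(0)=8\pi p_c-\frac{(\Phi_c-1)^2}{8a},
\]
so $I_+$ contains all $\Phi_c>1+8\sqrt{\pi ap_c}$.

Now suppose that $\Phi_c<1/2$ and $\Phi_c\notin I_-$. Then $P\ge0$ as long as $\Phi\le1/2$. By Lemma 1(ii) and (iii), $\Phi$ reaches $1/2$ at a first radius $r_1$. On $[0,r_1]$ the function $\psi=\phi-\phi(0)$ is increasing, and the last assertion of Lemma 2 gives
\begin{equation}
\Phi\le\Phi_ce^{2\psi/3},\qquad h\le h_c-\tfrac23\psi,\qquad
V\ge\frac1{16a\Phi^2}\ge\frac{e^{-4\psi/3}}{16a\Phi_c^2}.
\end{equation}
The region $\psi\ge3h_c/2$ is thus vacuum. There $X=\Pi+v$, and \eqref{eP} gives $dP/d\psi\le-2P-V$. Hence
\[
\frac{d}{d\psi}\left(e^{2\psi}P\right)\le-\frac{e^{2\psi/3}}{16a\Phi_c^2}.
\]
Integrating from $\psi=3h_c/2$ and using $0\le P\le8\pi p_c/\Phi_c^2$, we find
\begin{equation}
\frac1{2\Phi_c}\le e^{2\psi(r_1)/3}\le B\equiv e^{h_c}+\frac{256\pi}{3}\,ap_c\,e^{3h_c}.
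\end{equation}
This holds trivially if $\psi(r_1)\le3h_c/2$. So $I_-$ contains all $\Phi_c<1/(2B)$, and there is an admissible solution with
\begin{equation}\label{range}
\frac1{2B}\le\Phi_c\le1+8\sqrt{\pi ap_c}.
\end{equation}
The construction did not use \eqref{low}.

For a general EOS, define $\rho_j(h)=j\int_{h-1/j}^h\rho\,dh$, and define $p_j$ by $dp_j/dh=\rho_j+p_j$, $p_j(0)=0$. The $\rho_j$ are Lipschitz and nondecreasing, and $p_j(h_c)\le p_c$. Each gives an admissible solution with central enthalpy $h_c$ and with $\Phi_c$ in the fixed range \eqref{range}.

The sources in the integral equations are uniformly bounded. Hence the solutions are uniformly bounded on a common interval $[0,r_0]$ on which $h\ge h_c/2$, and $m(r_0)$ has a positive lower bound. The estimates following \eqref{cont} are then uniform on every bounded interval. By the Arzel\`a--Ascoli theorem, a subsequence of $(m,\phi,u,u',h)$ converges locally uniformly.

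The limit has $P\ge0$ and $\nu\ge\frac23n>0$, so its enthalpy is strictly decreasing. Since $\rho(h)$ has only countably many jumps, the densities converge almost everywhere. By dominated convergence the limit solves the integral equations, and it is admissible.
\end{proof}

\subsection{Compactness and redshift}

We now prove Theorem 3. Define
\begin{equation}
\zeta=n-x,\qquad E=s-2-2\zeta x .
\end{equation}
At the center $\zeta=-1$ and $E=O(r^2)$. The equations of Section 2 give
\begin{gather}
\Pi=3x^2+2\zeta x-1\ge0,\qquad D\zeta=1-\zeta^2+E=s-1-\zeta(\zeta+2x),\label{ez}\\
Dq=\tfrac12E+1-x^2+X,\qquad Dn=n(2x-n)+\tfrac12E-X .\nonumber
\end{gather}
For any EOS $D\rho\le0$, and for a causal one $D\rho\le Dp$. With $\chi=0$ and $\chi=1$ respectively, it follows that
\begin{equation}\label{eE}
Ds\le s\,[2x-2y-(1+\chi)\nu],\qquad DE\le-xE-\tfrac32ys-\chi s\nu+2\zeta X .
\end{equation}

\paragraph{Arbitrary EOS.}
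Consider the initial interval on which $\zeta\le8/5$. There $x>1/4$ by \eqref{ez}. For $F=E-2q$ we have
\begin{equation}
DF+(1+x+\tfrac32y)F\le-4q(1+x)-3y(1+q+\zeta x)+2(\zeta-1)X .
\end{equation}
If $y\le0$, then by \eqref{grad} the right side is at most $q(2q-14x)/5<0$. If $y>0$ and $\zeta\le1$, each term is nonpositive. If $y>0$ and $\zeta>1$, then $y<2$ and the last term is at most $0.9y^2<3y$, so the sum is again negative.

Thus $E\le2q<3/2$ and $D\zeta<5/2-\zeta^2$. Since $(8/5)^2>5/2$, we conclude that $\zeta<8/5$ everywhere.

At the surface $\Pi\le X$, and by \eqref{ext}
\begin{equation}\label{zS}
1+z_S\le\left(n+\sqrt{1+n^2}\right)e^{u/2}.
\end{equation}
If $u>0$, then $y<0$, $u\le\frac23q<\frac12$ and $2nx\le1-x^2+q^2/3$. The last inequality gives $n<1.9$ for $x\ge0.3$, and $\zeta<8/5$ gives the same for $x\le0.3$. So $1+z_S<5.2$.

If $u\le0$, then $2nx+x^2-1\le n^2/3$ and $x>n-8/5$ force $n<2.2$. So $1+z_S<4.7$. This proves the first assertion.

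From now on the EOS is causal.

\paragraph{Step 1: a bound on the density.}
We claim that
\begin{equation}\label{sb}
s\le2(1-x^2)+2nx-\tfrac25n^2 .
\end{equation}
This says that $F=E+\frac25n^2$ is nonpositive. From \eqref{eE},
\begin{multline}
DF+(x+\tfrac35n+y)F\le\Big\{2xn^2-\big[2(1-x^2)+2nx\big](n+y)\Big\}\\
+\Big\{\tfrac65nX+\tfrac25n^2(n+y)-\tfrac{24}{25}n^3\Big\}-2xX .
\end{multline}
The first brace is nonpositive, because $y\ge-\frac23q$, $n\ge q$ and
\[
\big[2q(1+x)+2nx\big](n-\tfrac23q)-2xn^2=q\left[2n+\tfrac23nx-\tfrac43q(1+x)\right]\ge\tfrac23q^3 .
\]
In the second brace, the first two terms add up to at most $\frac45n^3$ when $-\frac23n\le y\le0$, and to at most $\frac{19}{30}n^3$ when $0\le y\le n/3$. The comparison principle gives \eqref{sb}.

\paragraph{Step 2: bounds on $\zeta$, $x$ and $s$.}
We claim that everywhere
\begin{equation}\label{zb}
\zeta<\tfrac59,\qquad x>0.42,\qquad s\le2.004 .
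\end{equation}
Where $\zeta\le1/5$, \eqref{ez} gives $x>1/2$, and \eqref{sb} gives
\[
s\le2+\tfrac25(3\zeta x-x^2-\zeta^2)\le2.004 .
\]
Where $1/5\le\zeta\le5/9$, \eqref{ez} gives $x>0.42$, so $-y<2/5$. Then \eqref{ez} and \eqref{eE} give
\[
Ds\le-s(2\zeta+y)\le-2s(\zeta-\tfrac15),\qquad D\zeta\le s-\tfrac65 .
\]

Suppose that $\zeta$ first reaches $5/9$ at $r_2$, and let $r_1<r_2$ be the last radius with $\zeta=1/5$. At $r_2$ we have $D\zeta\ge0$, so $s\ge1+\frac59(\frac59+0.84)>1.75$. Since $s$ decreases on $[r_1,r_2]$, it lies between $1.75$ and $2.004$ there. Consequently
\[
D(\zeta-\tfrac15)^2\le-\left(1-\frac{6}{5s}\right)Ds\le-0.41\,Ds .
\]
Integration gives $(16/45)^2\le0.41\times0.254$, which is false. Hence $\zeta<5/9$. Since $s$ decreases whenever $\zeta>1/5$, the remaining bounds in \eqref{zb} follow.

\paragraph{Step 3: an inequality at the surface.}
Suppose that $\Phi_S>1$, so that $y(r_S)<0$. Put
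\[
\eta=-\tfrac32y,\qquad \epsilon=n+2x+\eta-2 .
\]
We claim that $\epsilon(r_S)\le0$. Let $r_0$ be the smallest radius such that $y<0$ on $(r_0,r_S]$. On this interval $\Phi>1$, so $w>0$. Equations \eqref{con}--\eqref{en} give
\begin{align}
D\epsilon&=-\epsilon-\tfrac14\epsilon^2-\tfrac34\nu^2-2v-\tfrac32w,\label{ee}\\
D\nu&=-(n+x)\nu+\tfrac23\mu+\sigma-v-\tfrac12w .\nonumber
\end{align}

Assume that $\epsilon(r_S)>0$. As $D\epsilon\le-\epsilon$, the comparison principle shows that $r_0>0$ and $\epsilon>0$ on $[r_0,r_S]$. In particular $y(r_0)=0$. The ratio $b=\epsilon/\nu$ lies in $(0,1)$, because $\nu-\epsilon=2q-\frac23\eta>0$. Using $2(n-q)=n+\epsilon-\eta\le(1+b)\nu$, we obtain from \eqref{ee}
\begin{equation}
Db\le b(n-q)-\tfrac14(3+b^2)\nu\le-\tfrac14(1-b)(3+b)\nu .
\end{equation}
The function $L=(3+b)/[3(1-b)]>1$ therefore satisfies $D\ln L\le-\nu=Dh$. Since $h(r_S)=0$, we have $L>e^h$ at $r_0$.

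Causality implies
\[
h=\int_0^p\frac{d\tilde p}{\rho(\tilde p)+\tilde p}\ge\int_0^p\frac{d\tilde p}{\rho-p+2\tilde p}
=\frac12\ln\frac{\rho+p}{\rho-p}.
\]
So at $r_0$ we have $L^2>s/(s-2\sigma)$, and hence
\begin{equation}\label{L1}
(L^2-1)s>2L^2\sigma\ge2L^2\Pi .
\end{equation}
At this point $y=0$, so $n=\frac12q(3L+1)>2q$ and $\Pi=q(3Lx-1)$. Inequality \eqref{sb} gives $s\le q\,[\frac25+x(\frac{23}5+3L)]$. Thus \eqref{L1} and $\zeta<5/9$ give, respectively,
\begin{equation}
x\,(15L^3-23L^2+15L+23)<12L^2-2,\qquad x>\frac{27L-1}{27(L+1)} .
\end{equation}
The cubic is positive for $L\ge1$. Eliminating $x$, we find
\[
405L^4-960L^3+104L^2+660L+31<0 .
\]
With $L=\frac32+t$ and $t\ge-\frac12$, this polynomial equals
\[
65.3125-40.5\,t+t^2(1251.5+1470\,t)+405\,t^4\ge65-40.5\,|t|+516\,t^2>0 .
\]
This contradiction proves the claim.

\paragraph{Step 4: mass, radius and redshift.}
All quantities are now evaluated at the surface. By \eqref{ext} and $\Pi\le X$,
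\begin{equation}
\frac M{R_S}\le nx\,e^{u/2},\qquad 2nx\le1-x^2+X .
\end{equation}

Suppose first that $u\le0$. Then $0\le y\le n/3$ and $X\le n^2/12$. If $n\ge1$, then $x>n-5/9$ would give
\[
0\ge2nx+x^2-1-\tfrac1{12}n^2>\tfrac{35}{12}n^2-\tfrac{20}9n-\tfrac{56}{81}>0 .
\]
Hence $n<1$. This gives $nx<4/9$ if $x\le4/9$. If $x>4/9$, then $2nx<1-\frac{16}{81}+\frac1{12}<\frac89$. So $M/R_S<4/9$ in either case. Also $1+z_S<1+\sqrt2$ by \eqref{zS}, and $u\ge-y>-1/3$ gives $aR>-0.15$.

Suppose next that $u>0$. Then $u\le\frac23\eta$ and $X=\eta^2/3$. Step 3 and $n\ge(1-x^2)/(2x)$ give
\[
\eta\le2-\tfrac12\left(3x+\frac1x\right).
\]
The right side is concave, with maximum $2-\sqrt3<0.27$. At $x=0.42$ its value is below $0.18$ and its slope is below $1.34$. With $d=\max(\eta-0.18,0)<0.09$ we therefore have $x\ge0.42+d/1.34$ and $\eta^2/3\le0.0108+0.15d$. It follows that
\[
2nx\le0.8344-0.47d\le0.8344\,e^{-d/2},
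\]
and hence
\begin{equation}
\frac M{R_S}\le0.4172\,e^{-d/2}\,e^{0.06+d/3}<0.4431<\frac49 .
\end{equation}
Step 3 and $\zeta<5/9$ also give $n<\frac{28}{27}-\frac\eta3$. By \eqref{zS},
\[
\ln(1+z_S)\le{\rm arsinh}\left(\tfrac{28}{27}-\tfrac\eta3\right)+\tfrac\eta3 .
\]
The right side increases with $\eta$ and is below $\ln2.55$ at $\eta=0.27$. Moreover $\Phi_S<e^{0.18}<1.2$, so $aR<0.1$.

The bounds on $aR$ extend to the exterior by \eqref{decay}. Finally, just inside the surface $8\pi\rho_SR_S^2/\Phi_S=s\le2.004$. So $R_S<0.31\,\rho_S^{-1/2}$ and $M<0.14\,\rho_S^{-1/2}$. This completes the proof of Theorem 3. \qed

\section{Conclusion}

We have shown that the non-perturbative and self-consistent stars computed in \cite{YDKS} have counterparts for every $a>0$, every central pressure and every EOS in a broad class. Neither a negative trace $\rho-3p$ nor a first-order phase transition obstructs their existence.

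The saturation seen numerically at large $a$ has a rigorous counterpart in \eqref{point}. However large $a$ is, the correction $aR$ is bounded by the local redshift. The exponent $1/2$ in the upper bound matches the leading weak-field solution for $\sqrt a\gg R_S$. There $\ln\Phi\simeq2U/3$ and $\ln(1+z)\simeq4U/3$, where $U>0$ is the Newtonian potential.

\emph{For causal matter, no positive value of $a$ produces a static star that violates Buchdahl's bound or has a surface redshift of $1.55$ or more.} The mass in this statement includes the scalar field outside the star, and the radius is the physical one. For self-bound causal matter we also obtained an explicit limit on the maximum mass that is independent of $a$.

We do not expect the constants in Theorem 3 to be optimal. In GR the largest compactness allowed by causality is about $0.35$ \cite{Lindblom}. For acausal matter, including incompressible stars, we have bounded the redshift but have not decided whether $M/R_S<4/9$. We have also not proved that the star with a given central pressure is unique, and we have not addressed stability.

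\end{document}
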